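\documentclass[3p]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\M}{\gamma^{\text{\tiny{ID}}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{The optimal bound on the size of identifying codes in triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An identifying code of a graph $G$ is a set of vertices which meets
the closed neighbourhoods of $G$ in nonempty and pairwise different
sets. Let $\M(G)$ denote the smallest size of such a code. Foucaud,
Klasing, Kosowski and Raspaud proved that
$\M(G)\le n-\tfrac{n}{\Delta+o(\Delta)}$ for connected identifiable
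triangle-free graphs of order $n$ and maximum degree $\Delta\ge3$.
Chakraborty, Foucaud, Henning and Lehtil\"a improved this to
$n-\tfrac{n-1}{\Delta}$. We determine the exact answer for every
$\Delta\ge 4$ and every $n\ge\Delta+2$: the largest value of $\M$
among these graphs is
\[
n-\left\lceil\frac{(\Delta-2)n-2(\Delta-3)}{\Delta^2-3\Delta+3}\right\rceil .
\]
Thus the correct denominator is $\Delta-1+\tfrac1{\Delta-2}$ rather
than $\Delta$. The maximum is attained by trees, for which both the
upper and the lower bound are also new.
\end{abstract}
\end{frontmatter}

\section{Introduction}

An identifying code is a dominating set from which every vertex can be
recognised, by listing the members of the set that dominate it. The
notion is due to Karpovsky, Chakrabarty and Levitin~\cite{KCL98}, who
used it to locate faulty processors in a network. A basic extremal
question is how large a minimum identifying code can be in a graph of
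given order and maximum degree. It has been considered for arbitrary
graphs~\cite{FGKNPV11,FP12}, for trees and bipartite
graphs~\cite{CFHL1,FL22}, and for triangle-free
graphs~\cite{CFHL2,FKKR12}.

Here we answer this question exactly for connected triangle-free
graphs of maximum degree at least~4.

\subsection{Notations and definitions}

All graphs are finite and simple, and $|G|$ is the order of $G$. We
write $N(v)$ for the neighbourhood of a vertex $v$, and
$N[v]=N(v)\cup\{v\}$. The subgraph induced by a set $C$ is $G[C]$.

The \emph{trace} of $v$ on $C\subseteq V(G)$ is $N[v]\cap C$, and $v$
is \emph{dominated} by $C$ if its trace is nonempty. The set $C$ is an
\emph{identifying code} if all traces are nonempty and distinct. A
graph having such a code is \emph{identifiable}, and $\M(G)$ is then
the least size of one. The only connected triangle-free graph which is
not identifiable is $K_2$.

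The \emph{excess} $e_G(C)$ of an arbitrary set $C$ is the number of
distinct nonempty traces on $C$, minus $|C|$. We let $\sigma(G)$ be
the largest excess of a set in $G$, and call the sets attaining it
\emph{optimal}.

The vertices having a given trace form a \emph{cell}. A vertex $x$
\emph{splits} a cell of dominated vertices if $N[x]$ contains some but
not all of them. It splits the cell of undominated vertices as soon as
$N[x]$ contains one of them. Hence, if $x\notin C$ splits exactly $j$
cells, then $e_G(C\cup\{x\})=e_G(C)+j-1$.

\subsection{Main result and motivation}

Let $G$ be a connected identifiable graph of order $n$ and maximum
degree $\Delta\ge3$. Foucaud, Klasing, Kosowski and
Raspaud~\cite{FKKR12} conjectured that
$\M(G)\le n-\tfrac n\Delta+c$ for an absolute constant~$c$. For
triangle-free graphs they proved
\[
\M(G)\le n-\frac{n}{\Delta+\frac{3\Delta}{\ln\Delta-1}} .
\]
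Chakraborty, Foucaud, Henning and Lehtil\"a established the conjecture
with $c=\tfrac1\Delta$, first for trees~\cite{CFHL1} and then for all
triangle-free graphs~\cite{CFHL2}. When $\Delta\ge4$, they obtained
$\M(G)\le n-\tfrac n\Delta$ for every such graph other than the star
$K_{1,\Delta}$.

If triangles are allowed, the value $n-\tfrac n\Delta$ is attained by
arbitrarily large connected graphs~\cite{FP12}. For $\Delta=3$ it is
also attained by arbitrarily large trees~\cite{CFHL1,FL22}. For
$\Delta\ge4$ it is attained by $K_{\Delta,\Delta}$, but the known
large triangle-free examples fall short of it. Complete
$(\Delta-1)$-ary trees need about $n-\tfrac{n}{\Delta-1+1/\Delta}$
code vertices~\cite{BCHL05}, and a family of trees
from~\cite{CFHL1} needs about $n-\tfrac{n}{\Delta-1+1/(\Delta-1)}$.
We show that neither the known upper bound nor these examples give the
right coefficient of~$n$.

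\begin{theorem}\label{th:main}
Let $\Delta\ge4$, and let $G\ne K_{1,\Delta}$ be a connected
triangle-free graph on $n\ge3$ vertices with maximum degree at
most~$\Delta$. Then
\[
\M(G)\le n-\left\lceil\frac{(\Delta-2)n-2(\Delta-3)}{\Delta^2-3\Delta+3}\right\rceil .
\]
For every $n\ge\Delta+2$, equality holds for some tree of order $n$
and maximum degree~$\Delta$.
\end{theorem}

The right-hand side differs by less than~1 from
$n-\tfrac{n}{\Delta-1+1/(\Delta-2)}$. It is strictly smaller than
$n-\tfrac n\Delta$ whenever $n>2\Delta$, and for fixed $\Delta$ the
difference grows linearly with~$n$. Our proof does not use the bounds
of~\cite{CFHL1,CFHL2}.

\subsection{Organization of the paper}

Section~\ref{sec:ideas} outlines the method, and
Sections~\ref{sec:prelim} and~\ref{sec:twigs} provide the tools. The
upper bound is proved in Section~\ref{sec:main}. The extremal trees
are built in Section~\ref{sec:tight}, and Section~\ref{sec:algo}
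explains how to compute a code meeting the bound.

\section{The upper bound}

\subsection{Proof ideas}\label{sec:ideas}

We look for a set of large excess instead of a small code. The next
proposition shows that nothing is lost in doing so. Its proof is the
standard argument for Bondy's theorem on induced subsets~\cite{B72},
versions of which are applied to identifying codes
in~\cite{CFHL2,FGKNPV11}.

\begin{proposition}\label{prop:excess}
Every set of vertices of a graph $G$ extends, without loss of excess,
to a dominating set, and to an identifying code if $G$ is
identifiable. In the latter case $\M(G)=|G|-\sigma(G)$. Moreover,
$\sigma(H)\le\sigma(G)$ for every induced subgraph $H$ of $G$.
\end{proposition}
\begin{proof}
An undominated vertex splits its own cell. If $G$ is identifiable,
every cell with at least two vertices is split by some vertex. Adding
a vertex which splits a cell does not decrease the excess, so we may
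do this until the set has the required property. An identifying code
$C$ has excess $|G|-|C|$, which gives the formula. Finally,
$e_H(C)\le e_G(C)$ for all $C\subseteq V(H)$.
\end{proof}

Throughout the paper, $\Delta\ge4$ is fixed and
\[
\eta=\frac1{\Delta-2},\qquad \eps=1-\eta,\qquad
\lambda=\Delta-1+\eta=\Delta-\eps=3+(\Delta-3)\eps .
\]
Note that $\eta\le\tfrac12\le\eps$. The \emph{deficit} of a graph $H$
is $\varphi(H)=|H|-\lambda\sigma(H)$. By
Proposition~\ref{prop:excess}, the upper bound of
Theorem~\ref{th:main} says exactly that $\varphi(G)\le2\eps$.

The allowance $2\eps$ is available only once, so our induction must
keep the graph connected. It has two parts. We first show that, in a
smallest counterexample, every pendant tree has one of four shapes. We
then strip off the pendant trees and find, in what is left, a complete
bipartite subgraph from which vertices can be deleted without
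disconnecting the graph. Deleting a suitable part of it lowers
$\sigma$ by enough to conclude.

\subsection{Preliminary results}\label{sec:prelim}

We need one known result. Every identifiable graph with an edge
satisfies $\M(G)\le|G|-1$~\cite{GM07}, and the connected graphs
attaining this bound are classified in~\cite{FGKNPV11}. For
triangle-free graphs, this reads as follows.

\begin{theorem}[\cite{FGKNPV11,GM07}]\label{th:small}
Let $G$ be a connected triangle-free graph with at least three
vertices. Then $\sigma(G)=1$ if $G$ is a star, $P_4$ or $C_4$, and
$\sigma(G)\ge2$ otherwise.
\end{theorem}

In particular,
\begin{equation}\label{eq:exc}
\varphi(K_{1,\Delta-1})=\eps,\qquad
\varphi(K_{1,\Delta})=1+\eps=2\eps+\eta,\qquad
\varphi(K_2)=2=2\eps+2\eta .
\end{equation}

The following observation holds because adjacent vertices have no
common neighbour. Its second sentence also appears in~\cite{CFHL2}.

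\begin{observation}\label{obs:unique}
In a triangle-free graph, if $u\in C$ has the same trace as another
vertex $v$, then $u$ and $v$ are adjacent and this trace is contained
in $\{u,v\}$. Hence a vertex lying in a component of $G[C]$ of order
at least~3 shares its trace with no other vertex.
\end{observation}

The next lemma shows that putting back a deleted star allows us to
increase the excess, except in one very rigid situation.

\begin{lemma}\label{lem:star}
Let $G$ be triangle-free, let $Z$ induce a star with centre $w$ and at
least two leaves, and let $C$ be an identifying code of $G-Z$. Suppose
that no set obtained by adding at most two vertices to $C$ has excess
larger than $e_{G-Z}(C)$ in $G$. Then:
\begin{enumerate}
\item every $z\in Z$ is dominated by $C$, and has the same trace as a
  vertex $z'\notin Z\cup C$;
\item for every $r\in Z\setminus\{w\}$, both $w$ and $w'$ are adjacent
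  to both $r$ and $r'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the assumption, no vertex splits two cells of $C$ in $G$, and every
dominated $z\in Z$ has the same trace as a vertex $z'$ of $G-Z$.

Suppose that some dominated $z\in Z$ is adjacent to $z'$. Their common
trace is then $\{z'\}$. Let $y\in Z$ be a neighbour of $z$. As $y$ is
not adjacent to $z'$, it lies outside the cell of $z$ and splits that
cell. So $y$ does not split its own cell. This means that $y$ is
dominated and is adjacent to all other vertices of its cell, including
$y'$. Since $G[Z]$ is connected, the same follows for every vertex of
$Z$. Two leaves of the star thus lie in different cells, and $w$
splits both, a contradiction.

Therefore $z$ and $z'$ are never adjacent. Consequently $z'\notin C$,
and each of the vertices $z\in Z$ and $z'$ splits its own cell, hence
no other. If a vertex of $Z$ is undominated, then its neighbours in
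$Z$ split the undominated cell, so they belong to it. Then all of $Z$
is undominated, and adding two leaves of the star to $C$ creates three
new traces, a contradiction. This proves the first statement.

The adjacent vertices $w$ and $r$ have no common neighbour in $C$, so
they lie in different cells. Neither $w$ nor $w'$ splits the cell of
$r$, and neither $r$ nor $r'$ splits the cell of $w$. As $wr$ is an
edge, the second statement follows.
\end{proof}

\begin{definition}\label{def:twig}
A \emph{pendant tree at $u$} is a component of $G-u$ which is a tree
and contains exactly one neighbour of $u$, called its \emph{root}. It
is a \emph{twig} if it is of one of the following kinds:
\begin{itemize}
\item a \emph{leaf}: a single vertex (deficit $1$);
\item a \emph{tail}: a copy of $K_2$ (deficit $2$);
\item a \emph{hub}: a copy of $K_{1,\Delta-1}$ rooted at its centre
  (deficit $\eps$);
\item a \emph{broom}: a copy of $K_{1,\Delta}$ rooted at one of its
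  leaves (deficit $1+\eps$).
\end{itemize}
A \emph{standard set} of a leaf or a tail consists of one of its
vertices. A standard set of a hub or a broom consists of the centre
and two leaves of the star.
\end{definition}

Standard sets are optimal and dominating in their twigs, and every
twig has one containing its root. A tail or a broom also has a
standard set avoiding its root. The vertex $u$ splits a cell of each
standard set of a tail. It also splits a cell of each standard set of
a broom avoiding the root, because the root then has the same trace as
a fourth leaf. Here we use that $\Delta\ge4$.

\begin{lemma}\label{lem:hub}
Let $H^+$ be obtained from a graph $H$ by attaching a hub at a vertex
$w$. Let $C^+$ be an identifying code of $H^+$ of excess $e^+$, and
let $C=C^+\cap V(H)$. Then either $e_H(C)\ge e^+-1$, or all of the
following hold: $e_H(C)=e^+-2$, the set $C$ dominates $H$, and $w$ has
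the same trace on $C$ as another vertex of $H$.
\end{lemma}
\begin{proof}
The code $C^+$ omits at most one vertex of the hub, since it can omit
neither two leaves nor a leaf and the centre $k$. The vertices of
$H-w$ have distinct nonempty traces on $C$, so
$e_H(C)\ge|H|-1-|C|\ge e^+-2$. Suppose that equality holds throughout.
Then exactly one vertex of the hub is omitted, and the trace of $w$ on
$C$ is empty or shared with another vertex of $H$. If it is empty,
then $k\in C^+$, and both $w$ and the omitted leaf have trace $\{k\}$
on $C^+$. This is impossible.
\end{proof}

\subsection{Reducing the pendant trees}\label{sec:twigs}

By a \emph{counterexample} we mean a connected triangle-free graph of
maximum degree at most $\Delta$, other than $K_2$ and $K_{1,\Delta}$,
whose deficit exceeds $2\eps$. In this subsection and the next, $G$ is
a counterexample of minimum order $n$. We have
$\varphi(K_1)=1\le2\eps$, while $P_4$, $C_4$ and the stars of order
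between $3$ and $\Delta$ have deficit at most $\eps$. So
$\sigma(G)\ge2$ by Theorem~\ref{th:small}, and
\begin{equation}\label{eq:large}
n>2\lambda+2\eps=2\Delta .
\end{equation}

Suppose that $G'$ is obtained from $G$ by deleting disjoint twigs
$T_1,\dots,T_m$ and $z$ further vertices. The \emph{cost} of this
deletion is $z+\sum_i\varphi(T_i)$. We say that it \emph{gains $g$} if
$\sigma(G)\ge\sigma(G')+\sum_i\sigma(T_i)+g$. In that case
\begin{equation}\label{eq:balance}
\varphi(G)\le\varphi(G')+\text{cost}-\lambda g .
\end{equation}
By~\eqref{eq:exc} and the minimality of $G$, a connected proper
induced subgraph other than $K_2$ has deficit at most $2\eps+\eta$.
Since $\lambda=\Delta-1+\eta$, we obtain the following.

\begin{observation}\label{obs:cheap}
No deletion which gains $g\ge1$ and costs at most $(\Delta-1)g$ leaves
a connected graph other than $K_2$.
\end{observation}

\begin{lemma}\label{lem:twigs}
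Let $u$ be a vertex such that at most one component of $G-u$ is not a
twig at $u$. Then exactly one component is not a twig. Moreover, the
twigs at $u$, if there are any, consist of one leaf, or one hub, or
$\Delta-1$ leaves.
\end{lemma}
\begin{proof}
Let $H$ be the component which is not a twig, or the empty graph if
there is none, and let $d$ be the number of neighbours of $u$ in $H$.
Note that $H$ is neither $K_1$ nor $K_2$. Suppose that there are
$\ell$ leaves, $p$ tails, $h$ hubs and $s$ brooms at $u$. We have
$\ell\le\Delta-1$, and the total deficit of these twigs is
\[
\omega=\ell+2p+\eps h+(1+\eps)s .
\]
Let $t=p+s+\min\{\ell,1\}$. Call $u$ \emph{firm} if $h\ge1$ or
$p+\max\{\ell-1,0\}\ge2$.

\medskip\noindent\textbf{Case 1: $u$ is not firm and $t\ge2$.}
Delete all twigs at $u$, but keep $u$. The resulting graph $G'$ is
connected. It is not $K_2$ or $K_{1,\Delta}$, as $H$ would then be a
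leaf or a hub. So $\varphi(G')\le2\eps$.

Take a minimum identifying code $C'$ of $G'$. Add $u$ to it, together
with a standard set avoiding the root in each tail and each broom.
Each tail and each broom then has one more trace than under its
standard set alone. If $u\in C'$, this gains $p+s\ge t-1$. If
$u\notin C'$, we pay for $u$, but the leaves, if any, have the new
trace $\{u\}$. So we gain $t-1$ in both cases. As $u$ is not firm,
the cost is
\[
\omega\le2+(1+\eps)(t-1)\le(3+\eps)(t-1)\le\lambda(t-1).
\]
By~\eqref{eq:balance}, $\varphi(G)\le2\eps$, a contradiction.

\medskip\noindent\textbf{Case 2: $u$ is firm and $t\ge1$.}
Let $C'$ be any dominating set of $H$. Form $C$ by adding to it the
vertex $u$, all leaves at $u$ except one, the root of each tail, a
standard set of each hub, and a standard set of each broom avoiding
its root. Since $u$ is firm, its component in $G[C]$ has at least
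three vertices, so its trace is unique by
Observation~\ref{obs:unique}. Each tail and each broom has one more
trace than under its standard set alone, and if $\ell\ge1$ the omitted
leaf has the new trace $\{u\}$. Hence
\begin{equation}\label{eq:firm}
e_G(C)\ge e_H(C')+h+s+t,
\end{equation}
and the inequality is strict if $u$ splits a cell of $C'$ in $H$. In
particular, deleting $u$ and its twigs gains $t$.

There are at most $\Delta-d$ twigs at $u$, and
$\ell(1-\eps)\le(\Delta-1)\eta=1+\eta=2-\eps$. So the cost of this
deletion satisfies
\[
1+\omega\le1+\eps(\Delta-d)+(1+\eta)t
=\lambda+\eps(2-d)+(1+\eta)(t-1),
\]
which gives
\begin{equation}\label{eq:cost}
1+\omega-\lambda t\le\eps(2-d).
\end{equation}
Thus $\varphi(G)\le\varphi(H)+\eps(2-d)$. This is at most $2\eps$ if
$d=0$, if $d\ge3$, or if $d=2$ and $H\ne K_{1,\Delta}$.

If $d=2$ and $H=K_{1,\Delta}$, then $u$ is adjacent to two leaves of
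$H$. Let $C'$ consist of the centre of $H$, one leaf adjacent to $u$
and one leaf not adjacent to $u$. This set is optimal, and $u$ splits
the cell formed by the other leaves. So we gain $t+1$, and again
$\varphi(G)\le2\eps$.

Hence $d=1$. Let $w$ be the neighbour of $u$ in $H$. Suppose that
$n-|H|>\Delta$, and let $H^+$ be obtained from $H$ by attaching a hub
at $w$. This graph is connected and triangle-free, its maximum degree
is $\Delta$, and $\Delta+2\le|H^+|<n$. So $\varphi(H^+)\le2\eps$.
Apply Lemma~\ref{lem:hub} to a minimum identifying code of $H^+$. In
the first outcome, extend the resulting set to a dominating set of $H$
and use~\eqref{eq:firm}. In the second outcome, $u$ splits the cell of
$w$, so~\eqref{eq:firm} is strict. Either way,
$\sigma(G)\ge\sigma(H^+)-1+h+s+t$. Together with~\eqref{eq:cost}, this
yields the contradiction
\[
\varphi(G)\le\varphi(H^+)-\Delta+\lambda+(1+\omega-\lambda t)
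\le2\eps-\eps+\eps .
\]

Therefore $n-|H|\le\Delta$. Then $h=s=0$, and the cost of deleting $u$
and its twigs is $n-|H|$. By Observation~\ref{obs:cheap},
$n-|H|=\Delta$ and $t=1$. As $u$ is firm, its twigs are $\Delta-1$
leaves, which is one of the stated outcomes.

\medskip\noindent\textbf{Case 3: neither of the above applies.}
If $u$ has no twig, a single leaf or a single hub, then $H$ is
nonempty by~\eqref{eq:large}, and we are done. Otherwise the twigs at
$u$ consist of at least two hubs, or two leaves, or one tail, or one
broom. We claim that deleting $u$ and its twigs gains~1.

Let $C'$ be an optimal dominating set of $H$. If there are at least
two twigs, or if $u$ has a neighbour in $C'$, add a standard set
containing the root in each twig. The trace of $u$ then meets two
components of $G-u$, so it is new. Otherwise, add $u$ and a standard
set avoiding the root of the unique twig. Then $u$ has the new trace
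$\{u\}$ and splits a cell of the twig. This proves the claim.

If $H$ is nonempty, the cost is at most
$\max\{3,1+\eps(\Delta-1)\}\le\Delta-1$, contrary to
Observation~\ref{obs:cheap}. If $H$ is empty, then
$\varphi(G)\le1+\eps\Delta-\lambda\le2\eps$, again a contradiction.
\end{proof}

\begin{corollary}\label{cor:twigs}
Every pendant tree of $G$ is a twig, and $G$ is not a tree.
\end{corollary}
\begin{proof}
Let $T$ be a pendant tree with root $u$. By induction on $|T|$, the
components of $T-u$ are twigs at $u$, and $G-u$ has just one other
component. By Lemma~\ref{lem:twigs}, $T$ is a leaf, a tail, a broom or
a hub. If $G$ were a tree, then for any vertex $u$ all components of
$G-u$ would be twigs, which the same lemma excludes.
\end{proof}

\subsection{The main result}\label{sec:main}

We can now prove the upper bound of Theorem~\ref{th:main}, in the
following form.

\begin{theorem}\label{th:upper}
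Every connected triangle-free graph of maximum degree at most
$\Delta$, other than $K_2$ and $K_{1,\Delta}$, has deficit at
most~$2\eps$.
\end{theorem}
\begin{proof}
Let $G$ be a counterexample of minimum order, and let $G_0$ be
obtained from $G$ by repeatedly deleting vertices of degree~1. By
Corollary~\ref{cor:twigs}, $G_0$ is a nonempty connected graph of
minimum degree at least~2, and $G$ consists of $G_0$ with twigs
attached. Call a vertex of $G_0$ \emph{bare} if it has no twig.

No single vertex dominates $G_0$, since $G_0$ is triangle-free and
contains a cycle. Let $D\subseteq V(G_0)$ be a maximal set which
induces a connected subgraph and does not dominate $G_0$. (This is the
usual way of finding a moplex in the sense of Berry and
Bordat~\cite{BB98}.) Let $R$ be the set of vertices of $G_0-D$ with a
neighbour in $D$, and let $W=V(G_0)\setminus(D\cup R)$. Both sets are
nonempty. By maximality, $D\cup\{r\}$ dominates $G_0$ for each
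$r\in R$, so all edges between $R$ and $W$ are present. Hence $R$ and
$W$ are independent, and every vertex of $W$ has neighbourhood $R$ in
$G_0$. It follows that
\[
2\le|R|\le\Delta\qquad\text{and}\qquad1\le|W|\le\Delta-1 .
\]

If $Z\subseteq W\cup R$ satisfies $W\subseteq Z$ or
$R\not\subseteq Z$, then deleting $Z$ together with its twigs leaves a
connected graph. All deletions below are of this form. We write $H$
for the remaining graph and $C'$ for an optimal dominating set of $H$.
Except in Case~2, at most $2\Delta-2$ vertices are deleted, or exactly
$\Delta+2$, which is no larger. Then $|H|\ge3$ by~\eqref{eq:large},
and we take $C'$ to be a minimum identifying code of $H$. In those
cases it suffices to contradict Observation~\ref{obs:cheap}.

\medskip\noindent\textbf{Case 1: some but not all vertices of
$W\cup R$ are bare.}
There is an edge $uv$ between $W$ and $R$, in either direction, with
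$v$ bare and $u$ not bare. Take $Z=\{u,v\}$. As $G_0-u$ is connected
and contains two neighbours of $u$, Lemma~\ref{lem:twigs} shows that
$u$ has exactly one twig, which is a leaf or a hub.

Suppose that it is a leaf $x$. The deleted vertices $x,u,v$ induce a
star, and $x$ is not dominated by $C'$. By Lemma~\ref{lem:star}, the
deletion gains~1. Its cost is $3\le\Delta-1$.

Suppose that it is a hub with centre $k$. The cost is
$2+\eps\le\Delta-1$, so it is again enough to gain~1. Add a standard
set of the hub to $C'$. If $u$ has a neighbour in $C'$, then its trace
is new and we are done. Otherwise add $v$ as well. Now $u$ has the new
trace $\{k,v\}$, and we are done if the trace of $v$ is unique. If it
is not, then by Observation~\ref{obs:unique} the vertex $v$ has a
single neighbour $y$ in $C'$, and $y$ has trace $\{y\}$ on $C'$. In
that case add $u$ instead of $v$. The trace of $u$ is unique by
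Observation~\ref{obs:unique}. The trace $\{u,y\}$ of $v$ is also new,
because $y$ is the only vertex of $H$ with trace $\{y\}$ on $C'$, and
$y$ is not adjacent to $u$. So we gain~1.

\medskip\noindent\textbf{Case 2: no vertex of $W\cup R$ is bare.}
As in Case~1, each of these vertices has a single twig, which is a
leaf or a hub. Let $Z=\{a,b,c\}\subseteq W\cup R$ induce a path whose
middle vertex $b$ lies in $W$ if $|W|=1$, and in $R$ otherwise. Add to
$C'$ the vertex $b$, each of $a,c$ whose twig is a leaf, and a
standard set of each deleted hub.

If the twig of $a$ is a hub, then $a$ has not been added, and its
trace is new, since it contains $b$ and the centre of that hub. If the
twig of $a$ is a leaf, then $a$ has been added, and this leaf and $a$
give two new traces. Indeed, by Observation~\ref{obs:unique}, $a$ can
share its trace only with $b$. So $a$ contributes a gain of~1, and so
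does $c$. The vertex $b$ is paid for by the trace $\{b\}$ of its leaf
if its twig is a leaf, and by its own trace, which is then unique, if
its twig is a hub.

Thus we gain~2 at a cost of at most~6. Since $\varphi(H)\le2$ and
$\lambda\ge\tfrac72$, inequality~\eqref{eq:balance} gives
$\varphi(G)\le2+6-2\lambda\le1\le2\eps$, a contradiction.

\medskip
From now on, all vertices of $W\cup R$ are bare. We denote distinct
vertices of $W$ by $w_1,w_2,\dots$ and distinct vertices of $R$ by
$r_1,r_2,\dots$

\medskip\noindent\textbf{Case 3: $W=\{w\}$.}
Let $Z$ consist of $w$ and a set $R'$ of $\min\{|R|,\Delta-2\}\ge2$
vertices of $R$. The cost is at most $\Delta-1$, so the deletion does
not gain~1, and Lemma~\ref{lem:star} applies. Fix $r\in R'$. The
vertex $w$ has a neighbour $c\in C'$ and the neighbour
$r'\notin Z\cup C'$. Therefore $R=R'\cup\{r',c\}$ and $|R|=\Delta$.
The vertex $w'$ is adjacent to $r'$, to all of $R'$, and to $c$, since
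it has the same trace as $w$. So $N(w')=R$. In particular $w'\in D$,
and as $D$ induces a connected subgraph, $D=\{w'\}$. Hence
$G=K_{2,\Delta}$, contrary to~\eqref{eq:large}.

\medskip\noindent\textbf{Case 4: $|W|=2$.}
Suppose first that $|R|=2$, and take $Z=\{w_1,r_1,w_2\}$, at cost~3.
As before, Lemma~\ref{lem:star} applies. The only neighbour of $w_1$
outside $Z$ is $r_2$. It must belong to $C'$ in order to dominate
$w_1$, and it must equal $r_1'\notin C'$, a contradiction.

So $|R|\ge3$. Take $Z=W\cup R$, whose cost is at most
$\Delta+2\le2(\Delta-1)$. If no vertex of $R$ has a neighbour in $C'$,
add $w_1,r_1,r_2$ to $C'$. Then $w_1,w_2,r_1,r_2,r_3$ have five
distinct nonempty traces avoiding $C'$. Otherwise, say $r_1$ has a
neighbour in $C'$, and add $w_1,r_1$. Then $w_1,w_2,r_1,r_2$ have four
distinct nonempty traces, each of which contains $w_1$ or avoids $C'$.
In both situations no vertex of $H$ has one of these traces, so we
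gain~2.

\medskip\noindent\textbf{Case 5: $|W|\ge3$.}
If $|W|+|R|\le2(\Delta-1)$, take $Z=W\cup R$ and add $w_1,w_2,r_1$ to
$C'$. The vertices $w_1,w_2,w_3,r_1,r_2$ have five distinct nonempty
traces, each of which contains $w_1$ or avoids $C'$. So we gain~2.

It remains to consider $|W|=\Delta-1$ and $|R|=\Delta$. Each $r_i$ has
exactly one neighbour $y_i$ outside $W$. These neighbours are not all
equal, since $G\ne K_{\Delta,\Delta}$ by~\eqref{eq:large}. Say
$y_2\ne y_3$. Take $Z=(W\cup R)\setminus\{r_3\}$, at cost
$2(\Delta-1)$, so that $r_3$ has degree~1 in $H$. Again add
$w_1,w_2,r_1$ to $C'$. These three vertices have unique traces by
Observation~\ref{obs:unique}.

The trace of $r_2$ contains $w_1$, and $r_3$ is the only vertex of $H$
adjacent to $w_1$. The trace of $r_3$ contains $r_3$ or $y_3$, whereas
that of $r_2$ contains neither. So the trace of $r_2$ is new.

The trace of $w_3$ is $\{r_1\}$ or $\{r_1,r_3\}$. A vertex of $H$ with
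the same trace would be adjacent to $r_1$ and have trace $\{r_3\}$ on
$C'$, so it would be $y_3$. But then $y_3\notin C'$, and $r_3$ would
also have trace $\{r_3\}$ on $C'$, which is impossible. So the trace
of $w_3$ is new too, and we gain~2. This last contradiction completes
the proof.
\end{proof}

\section{Tightness of the bound}\label{sec:tight}

\subsection{Extremal trees of every order}

The trees below extend the $2$-corona of a path, which is a known
tight example for $\Delta=3$~\cite{CFHL1,FL22}. They prove the second
part of Theorem~\ref{th:main}.

\begin{proposition}\label{prop:tight}
For every $n\ge\Delta+2$ there is a tree $T$ of order $n$ and maximum
degree $\Delta$ with $\sigma(T)=\lceil(n-2\eps)/\lambda\rceil$.
\end{proposition}
\begin{proof}
Let $k=\lceil(n-2\eps)/\lambda\rceil$. Then $k\ge2$, and we can write
$k-2=a(\Delta-2)+b$ with $a\ge0$ and $0\le b\le\Delta-3$. Start from a
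path on $a+b+2$ vertices. Attach $\Delta-1$ leaves at each end of the
path, $\Delta-2$ leaves at each of $b$ inner vertices, and one tail
and $\Delta-3$ hubs at each of the other $a$ inner vertices. The
resulting tree $T_k$ has maximum degree $\Delta$, and
\[
|T_k|=2\Delta+b(\Delta-1)+a(\Delta^2-3\Delta+3)
=\lambda k+2\eps-b\eta=\lfloor\lambda k+2\eps\rfloor\ge n .
\]

Partition $V(T_k)$ into $k$ parts as follows. Each of the
$2+b+a(\Delta-3)$ vertices having at least two leaves forms a part
with its leaves. Each of the $a$ vertices having a tail forms a part
with its tail.

An identifying code omits at most one vertex of each part. In a part
of the first kind, it can omit neither two leaves nor a leaf and its
neighbour. In a part of the second kind, it contains the vertex of the
path, since otherwise the two vertices of the tail have the same
trace. It also contains a vertex of the tail, in order to dominate its
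end. Hence $\sigma(T_k)\le k$.

Let $T$ be a subtree of $T_k$ of order $n$ which has a vertex of
degree $\Delta$. Then $\sigma(T)\le k$ by
Proposition~\ref{prop:excess}, and $\sigma(T)\ge k$ by
Theorem~\ref{th:upper}.
\end{proof}

As the extremal graphs can be taken to be trees, the same answer holds
in every class between trees and triangle-free graphs. This covers the
subclasses for which the bound $n-\tfrac n{\Delta+9}$ was given
in~\cite{FKKR12}.

\begin{corollary}
Let $\Delta\ge4$ and $n\ge\Delta+2$. The bound of
Theorem~\ref{th:main} is the maximum of $\M$ over the connected graphs
of order $n$ and maximum degree $\Delta$ in each of these classes:
trees, bipartite graphs, planar triangle-free graphs, and graphs of
girth at least $g$ for any fixed $g\ge4$.
\end{corollary}

\subsection{Summary of the bounds}

Table~\ref{table} compares Theorem~\ref{th:main} with the earlier
results.

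\begin{table}[ht!]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lcc}
\hline
Kind of result & Denominator $\mu$ & Reference\\
\hline\hline
Upper bound & $\Delta+\frac{3\Delta}{\ln\Delta-1}$ & \cite{FKKR12}\\
Upper bound & $\Delta$ & \cite{CFHL2}\\
Upper bound and construction & $\Delta-1+\frac1{\Delta-2}$ & Theorem~\ref{th:main}\\
Construction & $\Delta-1+\frac1{\Delta-1}$ & \cite{CFHL1}\\
Construction & $\Delta-1+\frac1{\Delta}$ & \cite{BCHL05}\\
\hline
\end{tabular}
\caption{Estimates of the form $n-\frac n\mu+O(1)$ for the largest
value of $\M$ among connected triangle-free graphs of order $n$ and
fixed maximum degree $\Delta\ge4$}\label{table}
\end{table}

\section{On the complexity of finding a small identifying code}\label{sec:algo}

The proof of the upper bound can be read as a recursive algorithm. A
graph of order at most $2\Delta$ is handled directly. If it is not a
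star and has at least five vertices, it has a connected induced
subgraph of order~5 which is not a star, and Theorem~\ref{th:small}
provides a set of excess~2 there. In a star or a graph of order at
most~4, an optimal set is found among the sets of size at most~2.

For a larger graph, the proofs of Lemma~\ref{lem:twigs},
Corollary~\ref{cor:twigs} and Theorem~\ref{th:upper} select one
smaller connected graph, either by a deletion or by replacing a branch
with a hub. This only requires finding the twigs and growing the
maximal set $D$ greedily. The constructions which lift a code back to
$G$ increase the excess by the stated amount whether or not that code
is minimum. In Lemma~\ref{lem:star}, one tries all ways of adding at
most two vertices. After each step, Proposition~\ref{prop:excess}
turns the resulting set into an identifying code. There are fewer than
$n$ steps, each taking polynomial time, so we obtain the following.

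\begin{theorem}
For every graph satisfying the hypotheses of Theorem~\ref{th:main}, an
identifying code meeting the bound of that theorem can be computed in
time polynomial in~$n$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BB98} A.~Berry and J.-P.~Bordat. Separability generalizes
Dirac's theorem. \emph{Discrete Applied Mathematics} 84 (1998),
43--53.

\bibitem{BCHL05} N.~Bertrand, I.~Charon, O.~Hudry and A.~Lobstein.
1-identifying codes on trees. \emph{Australasian Journal of
Combinatorics} 31 (2005), 21--35.

\bibitem{B72} J.~A.~Bondy. Induced subsets. \emph{Journal of
Combinatorial Theory, Series B} 12 (1972), 201--202.

\bibitem{CFHL1} D.~Chakraborty, F.~Foucaud, M.~A.~Henning and
T.~Lehtil\"a. Identifying codes in graphs of given maximum degree:
Characterizing trees. \emph{Discrete Mathematics} 349 (2026), 114826.

\bibitem{CFHL2} D.~Chakraborty, F.~Foucaud, M.~A.~Henning and
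T.~Lehtil\"a. Identifying codes in triangle-free graphs of bounded
maximum degree. \emph{Journal of Graph Theory} (2026),
doi:10.1002/jgt.70025; arXiv:2403.17877.

\bibitem{FGKNPV11} F.~Foucaud, E.~Guerrini, M.~Kov\v{s}e, R.~Naserasr,
A.~Parreau and P.~Valicov. Extremal graphs for the identifying code
problem. \emph{European Journal of Combinatorics} 32 (2011), 628--638.

\bibitem{FKKR12} F.~Foucaud, R.~Klasing, A.~Kosowski and A.~Raspaud.
On the size of identifying codes in triangle-free graphs.
\emph{Discrete Applied Mathematics} 160 (2012), 1532--1546;
arXiv:1010.5975.

\bibitem{FL22} F.~Foucaud and T.~Lehtil\"a. Revisiting and improving
upper bounds for identifying codes. \emph{SIAM Journal on Discrete
Mathematics} 36 (2022), 2619--2634.

\bibitem{FP12} F.~Foucaud and G.~Perarnau. Bounds for identifying
codes in terms of degree parameters. \emph{Electronic Journal of
Combinatorics} 19(1) (2012), P32.

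\bibitem{GM07} S.~Gravier and J.~Moncel. On graphs having a
$V\setminus\{x\}$ set as an identifying code. \emph{Discrete
Mathematics} 307 (2007), 432--434.

\bibitem{KCL98} M.~G.~Karpovsky, K.~Chakrabarty and L.~B.~Levitin. On
a new class of codes for identifying vertices in graphs. \emph{IEEE
Transactions on Information Theory} 44 (1998), 599--611.

\end{thebibliography}

\end{document}
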